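\documentclass[11pt,a4paper]{amsart}
\usepackage[centering, margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\K{\mathcal{K}}
\def\PP{\mathcal{P}}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Fixed order twists via finite differences]{Non-vanishing of fixed order twists via finite differences}
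\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kriz and Nordentoft proved that, under mild hypotheses, an elliptic curve over $\Q$ has $\gg X/(\log X)^{1-\alpha}$ non-vanishing central $L$-values among its twists by Dirichlet characters of order $d$ and conductor at most $X$, for some $\alpha>0$. We give a short proof of this theorem in which their theory of horizontal $p$-adic $L$-functions is replaced by one alternating sum of modular symbols. The proof applies to every elliptic curve when $d$ is even and not a power of two. It also recovers their explicit exponents for $d=2^m$ and their simultaneous non-vanishing theorem.
\end{abstract}
\maketitle

\section{Introduction}
Consider an elliptic curve $E/\Q$ of conductor $N$ with $L$-series $\sum a_nn^{-s}$, and its twist $L(E,\chi,s)=\sum a_n\chi(n)n^{-s}$ by a primitive Dirichlet character $\chi$. Conjecturally, $L(E,\chi,1)$ vanishes exactly when $\chi$ occurs in $E(K)\otimes\C$, where $K$ is the cyclic field cut out by $\chi$. As $\chi$ runs over the characters of a fixed order $d$, this should happen half of the time if $d=2$ (Goldfeld \cite{Go}) and almost never if $d$ is an odd prime (David--Fearnley--Kisilevsky \cite{DFK}).

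Kriz and Nordentoft \cite{KN} obtained, in great generality, lower bounds for the number of non-vanishing twists which are within a power of $\log X$ of the size of the family. To do so they interpolated the $L$-values by a $p$-adic measure on an infinite product of cyclic $p$-groups and proved a structure theorem for the zeroes of such measures. The purpose of this paper is to prove the same bounds by a direct argument with finite sums.

\subsection{Non-vanishing Results}
Write $\K_d(X)$ for the set of primitive Dirichlet characters of order $d$ and conductor at most $X$, and $\overline\rho_{E,p}$ for the Galois representation on $E[p]$.

\begin{theorem}\label{thm:main}
Suppose that the elliptic curve $E/\Q$ and the integer $d\geq2$ satisfy at least one of these conditions:
\begin{enumerate}[\upshape(i)]
\item $d$ is even and is not a power of $2$;
\item $d$ is even and $\overline\rho_{E,2}$ is irreducible;
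\item $L(E,1)\neq0$ and $\overline\rho_{E,p}$ is irreducible for some prime $p\mid d$.
\end{enumerate}
Then for some $\alpha=\alpha_{E,d}>0$ and all large $X$,
\begin{equation}\label{eq:main}
\#\{\chi\in\K_d(X):L(E,\chi,1)\neq0\}\gg_{E,d}\frac{X}{(\log X)^{1-\alpha}}.
\end{equation}
If $d=2^m$ and {\rm(ii)} holds, one may take $\alpha=2m/3$ or $\alpha=m/3$ according as the image of $\overline\rho_{E,2}$ has order $3$ or $6$.
\end{theorem}

This contains \cite[Theorem 1.1 and Remark 1.2]{KN}. Condition (i) appears there as $d\equiv2\bmod 4$, $d\geq6$. The further cases $d=12,20,24,\ldots$ come simply from treating the prime $2$ after an odd prime. The same proof gives the simultaneous version \cite[Theorem 1.2]{KN}.

\begin{theorem}\label{thm:simult}
Let $d\geq2$ and let $E_1,\ldots,E_k$ be elliptic curves over $\Q$ whose central $L$-values are non-zero. Suppose that for some prime $p\mid d$ there is a prime $\ell\equiv1\bmod p$ at which every $E_j$ has good reduction and $p\nmid\#E_j(\F_\ell)$. Then for some $\alpha>0$ and all large $X$,
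\[
\#\{\chi\in\K_d(X):L(E_j,\chi,1)\neq0\text{ for }j=1,\ldots,k\}\gg\frac{X}{(\log X)^{1-\alpha}},
\]
where $\alpha$ and the implied constant depend on $d$ and the curves.
\end{theorem}

\subsection{Method of Proof}
Suppose that $L(E,\eta,1)\ne0$. Let $q$ be a power of a prime $p$, take characters $\chi_1,\ldots,\chi_r$ with $\chi_i^q=1$, and put $\chi_I=\prod_{i\in I}\chi_i$. If $\lambda$ is the modular symbol of $E$ and $n$ is a suitable common modulus, then $S_n(\chi)=\sum_{a}\overline\chi(a)\lambda(a/n)$ equals $L(E,\chi,1)$ up to a Gauss sum and Euler factors. Everything rests on the identity
\begin{equation}\label{eq:key}
\sum_{I\subset\{1,\ldots,r\}}(-1)^{|I|}S_n(\eta\chi_I)=\sum_{a\in(\Z/n)^\times}\overline\eta(a)\,\lambda(a/n)\prod_{i=1}^r\bigl(1-\overline\chi_i(a)\bigr).
\end{equation}
The right-hand side tends to zero $p$-adically as $r\to\infty$, uniformly in the $\chi_i$. On the left, the term $I=\emptyset$ has a fixed valuation as long as its Euler factors are $p$-adic units. Hence for large $r$ some other term is non-zero.

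There is therefore a longest sequence $\psi_1,\ldots,\psi_s$ with $L(E,\eta\psi_I,1)=0$ for all $I\neq\emptyset$. Appending an arbitrary $\chi$ to it, we find that one of the $2^s$ values $L(E,\eta\chi\psi_I,1)$ is non-zero. It remains to count the admissible $\chi$ and to repeat the step for each prime dividing $d$.

Only the Euler factors at the single character $\eta$ have to be controlled. So there is no need to invert elements of group rings, to pass to inverse limits, or to develop Fourier theory on pro-$p$ groups. Since $\chi$ occurs to the first power only, prime powers $q$ are no harder than primes, and no Galois conjugation of characters is involved. Finally, $\eta$ is just a weight in \eqref{eq:key}. Thus we never leave the newform of $E$, and we need neither periods and algebraicity theorems nor Galois representations of forms with nebentypus.

Apart from textbook facts, we use modularity, Chebotarev's theorem, Wirsing's mean value theorem and, in cases (i) and (ii), the existence of one non-vanishing quadratic twist \cite{FH}. All of these are also inputs in \cite{KN}, with a Tauberian theorem in place of Wirsing's. No result of \cite{KN} is used.

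\subsection{Previous Results}
For $d=2$ and $E[2](\Q)=0$, a bound of the shape \eqref{eq:main} is due to Ono \cite{On}. A proof of Goldfeld's density conjecture, which would supersede the case $d=2$, has been announced in \cite{OA}. For higher orders, and for the ideas used here, the closest work is the following.
\begin{enumerate}
\item \emph{Congruences}: Fearnley--Kisilevsky--Kuwata \cite{FKK} treated $d=p$ when the algebraic part of $L(E,1)$ is a $p$-adic unit. Their congruence is the case $r=1$, $\eta=1$ of \eqref{eq:key}. For quadratic characters, the $2$-divisibility of sums of imprimitive $L$-values over all subproducts is the basis of Zhao's induction method \cite{Zhao}; see also Zhai \cite{Zhai}.
\item \emph{Horizontal measures}: From \cite{KN} we keep the orderly primes, the passage through the primes dividing $d$ one at a time, the initial quadratic twist and the count of characters. Section \ref{sec:diff} below replaces the maximum modulus principles and the maximal subgroup argument of \cite[Section 2.3]{KN}, which are its closest precedent. Inclusion--exclusion appears in \cite[Section 2.6]{KN} for another purpose. Fischer and Nordentoft \cite{FN} have since extended the theory, still by way of measures, and simplified the construction of orderly primes. The group theory in Lemmas \ref{lem:density} and \ref{lem:good}(b) is essentially that of \cite[Sections 2.1 and 2.2]{FN}.
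\item \emph{Combinatorics}: The $p$-divisibility of long products $\prod(1-g_i)$ is the device by which Olson \cite{Ol} determined the Davenport constant of an abelian $p$-group. Lemma \ref{lem:cover} is a finite form of the familiar fact that $\mathrm{IP}^*$ sets are syndetic \cite[Chapter 9]{Fu}.
\end{enumerate}
We do not revisit the results of \cite{KN} on forms of higher weight or on Kurihara's conjecture.

\subsubsection{Notation}
A Dirichlet character is identified with the primitive character inducing it, and with the character of $G_\Q=\Gal(\overline\Q/\Q)$ satisfying $\chi(\mathrm{Frob}_\ell)=\chi(\ell)$. If $\chi$ and $\psi$ have coprime conductors, the Chinese remainder theorem gives
\begin{equation}\label{eq:coprime}
\cond(\chi\psi)=\cond(\chi)\cond(\psi),\qquad \ord(\chi\psi)=\lcm(\ord\chi,\ord\psi).
\end{equation}
Whenever a prime $p$ is under discussion, $q=p^m$ with $m\geq1$. We then fix a field isomorphism $\C\cong\overline\Q_p$ and write $v$ for the resulting valuation on $\C$, with $v(p)=1$ and residue field $\overline\F_p$. For elements $\chi_1,\ldots,\chi_r$ of an abelian group and $I\subset\{1,\ldots,r\}$ we call $\chi_I=\prod_{i\in I}\chi_i$ a \emph{subproduct}; it is \emph{non-empty} if $I\neq\emptyset$.

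\section{Finite Differences of Characters}\label{sec:diff}
This section contains the two observations which take the place of the theory of horizontal measures.

\begin{lemma}\label{lem:small}
If $\zeta_1,\ldots,\zeta_r$ are $q$th roots of unity, then $v\bigl(\prod_{i=1}^r(1-\zeta_i)\bigr)\geq r/\varphi(q)$.
\end{lemma}
\begin{proof}
A root of unity $\zeta$ of order $p^j>1$ has $v(1-\zeta)=1/\varphi(p^j)$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $A$ be a subset of an abelian group $H$ and let $r\geq1$. Suppose that every sequence of $r$ elements of $H$ has a non-empty subproduct in $A$. Then there is a finite set $M\subset H$ such that for every $\chi\in H$ we have $\chi\psi\in A$ for some $\psi\in M$.
\end{lemma}
\begin{proof}
Consider the finite sequences in $H$ with no non-empty subproduct in $A$. The empty sequence is one, and all of them have length less than $r$. Choose a longest one, $\psi_1,\ldots,\psi_s$, and let $M$ be the set of all its subproducts, including $1$. For $\chi\in H$, the longer sequence $\psi_1,\ldots,\psi_s,\chi$ has a non-empty subproduct in $A$, and this subproduct must involve the last term.
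\end{proof}

Although we shall not need it, the structure theorem \cite[Theorem 1.6]{KN} follows at once.

\begin{corollary}
Let $\nu$ be a non-zero $\Z_p$-valued measure on a profinite abelian group killed by $q$, and let $H$ be the group of continuous characters. There is a finite set $M_\nu\subset H$ such that every translate $\chi M_\nu$ contains a character at which the valuation of $\nu$ is minimal.
\end{corollary}
\begin{proof}
The values $\nu(\chi)$ lie in $\Z_p[\mu_q]$ and are not all zero, so their valuation attains a finite minimum $e$, say at $\eta$. Fix $r>\varphi(q)e$. For any $\chi_1,\ldots,\chi_r\in H$ the sum
\[
\sum_I(-1)^{|I|}\nu(\eta\chi_I)=\int\eta\prod_{i=1}^r(1-\chi_i)\,d\nu
\]
has valuation greater than $e$ by Lemma \ref{lem:small}, so $v(\nu(\eta\chi_I))=e$ for some $I\neq\emptyset$. Apply Lemma \ref{lem:cover} to $A=\{\chi:v(\nu(\eta\chi))=e\}$ and put $M_\nu=\eta M$.
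\end{proof}

\section{Character Sums of Modular Symbols}\label{sec:symbols}
Let $f(z)=\sum a_ne^{2\pi inz}$ be the newform of weight $2$ on $\Gamma_0(N)$ attached to $E$. For $x\in\Q$ put
\[
\lambda(x)=-2\pi i\int_x^{i\infty}f(z)\,dz,
\]
which depends only on $x$ modulo $\Z$. For a character $\chi$ of conductor dividing $n$ put
\[
S_n(\chi)=\sum_{a\in(\Z/n)^\times}\overline\chi(a)\lambda(a/n).
\]
We need three classical facts (see \cite{Ma} and \cite[Section 1]{MT}), whose proofs we recall.

\begin{proposition}\label{prop:symbols}\leavevmode
\begin{enumerate}[\upshape(a)]
\item For each prime $p$ there is a real number $c$ such that $v(\lambda(x))\geq c$ for all $x\in\Q$.
\item If $\chi$ has conductor $D$, then $S_D(\chi)=\tau(\overline\chi)L(E,\chi,1)$, where $\tau(\overline\chi)\neq0$ is the Gauss sum.
\item If $\cond(\chi)\mid n$ and $\ell\nmid nN$ is prime, then $S_{n\ell}(\chi)=\bigl(a_\ell-\chi(\ell)-\overline\chi(\ell)\bigr)S_n(\chi)$.
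\end{enumerate}
\end{proposition}
\begin{proof}
(a) Put $\lambda(\infty)=0$. As $f(z)\,dz$ is invariant under $\gamma\in\Gamma_0(N)$, the difference $\lambda(\gamma x)-\lambda(x)$ is independent of $x\in\mathbf P^1(\Q)$, and so defines a homomorphism $\Gamma_0(N)\to\C$. The group $\Gamma_0(N)$ is finitely generated and has finitely many orbits on $\mathbf P^1(\Q)$. Hence all values of $\lambda$ lie in a finitely generated subgroup of $\C$, on which $v$ is bounded below.

(b) Integrate the identity $\sum_a\overline\chi(a)f(z+a/D)=\tau(\overline\chi)\sum_na_n\chi(n)e^{2\pi inz}$ from $0$ to $i\infty$.

(c) Integrating the Hecke relation $a_\ell f(z)=\ell f(\ell z)+\ell^{-1}\sum_{b=0}^{\ell-1}f((z+b)/\ell)$ from $a/n$ to $i\infty$ gives
\[
a_\ell\,\lambda\Bigl(\frac an\Bigr)=\lambda\Bigl(\frac{\ell a}n\Bigr)+\sum_{b=0}^{\ell-1}\lambda\Bigl(\frac{a+bn}{n\ell}\Bigr).
\]
Multiply by $\overline\chi(a)$ and sum over $a\in(\Z/n)^\times$. The first term on the right yields $\chi(\ell)S_n(\chi)$. In the second, $a+bn$ runs over the classes modulo $n\ell$ which are prime to $n$. Those divisible by $\ell$ contribute $\overline\chi(\ell)S_n(\chi)$, and the others contribute $S_{n\ell}(\chi)$.
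\end{proof}

\section{Existence of Orderly Primes}\label{sec:orderly}
We now look for primes at which the Euler factor in Proposition \ref{prop:symbols}(c) is a unit. Fix a prime $p$ and a Dirichlet character $\eta$. Recall that $\det\overline\rho_{E,p}$ is the mod $p$ cyclotomic character, and that at each prime $\ell\nmid Np$ the representation $\overline\rho_{E,p}$ is unramified with Frobenius trace $a_\ell\bmod p$. For $\sigma\in G_\Q$ put
\[
u(\sigma)=\tr\overline\rho_{E,p}(\sigma)-\eta(\sigma)-\eta(\sigma)^{-1}\in\overline\F_p,
\]
where the values of $\eta$ are reduced to the residue field of $v$.

\begin{definition}
A prime $\ell\nmid N\cond(\eta)$ is \emph{orderly} if $\ell\equiv1\bmod p$ and $u(\mathrm{Frob}_\ell)\neq0$. The last condition means that $v(a_\ell-\eta(\ell)-\overline\eta(\ell))=0$. The prime $p$ is \emph{good for $\eta$} if $u(\sigma)\neq0$ for some $\sigma\in G_\Q$ acting trivially on $\mu_p$.
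\end{definition}

\begin{lemma}\label{lem:density}
Suppose that $p$ is good for $\eta$. For each $j\geq1$ there is $\delta_j>0$ such that the number of orderly primes $\ell\leq X$ with $\ell\equiv1\bmod p^j$ is $\delta_jX/\log X+O(X/(\log X)^2)$.
\end{lemma}
\begin{proof}
The conditions on $\ell$ depend only on its Frobenius class in the number field $\Q(E[p],\mu_{p^j\cond(\eta)})$. By Chebotarev's theorem with its usual error term \cite{LO}, it suffices to find one element of $G_\Q$ which acts trivially on $\mu_{p^j}$ and at which $u$ is non-zero. In characteristic $p$ we have $u(\sigma^p)=u(\sigma)^p$. So if $\sigma$ is as in the definition, then $\sigma^{p^{j-1}}$ is such an element.
\end{proof}

\begin{lemma}\label{lem:good}
The prime $p$ is good for $\eta$ in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item $\ord\eta$ is divisible by a prime $p'\neq p$, and $\cond(\eta)$ is prime to $Np$;
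\item $\ord\eta$ is a power of $p$ (possibly $1$), and $\overline\rho_{E,p}$ is irreducible.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) No prime ramifies both in $\Q(E[p])$ and in the field cut out by $\eta$, so these Galois extensions intersect in $\Q$. Choose $\sigma$ acting trivially on $E[p]$, hence on $\mu_p$, such that $\zeta=\eta(\sigma)$ has order $p'$. Then $u(\sigma)$ is the reduction of $2-\zeta-\zeta^{-1}=-\zeta^{-1}(1-\zeta)^2$. This is non-zero because $1-\zeta$ divides $p'$.

(b) Here $\eta$ reduces to $1$. Let $\Gamma$ be the image of $\overline\rho_{E,p}$. If $p$ is not good, every element of the normal subgroup $\Gamma'=\Gamma\cap\mathrm{SL}_2(\F_p)$ has trace $2$ and is thus unipotent. Then $\Gamma'$ is a $p$-group, so its fixed space in $E[p]$ is non-zero. This space is $\Gamma$-stable, and irreducibility forces $\Gamma'=1$. Hence the determinant embeds $\Gamma$ in $\F_p^\times$, and $\Gamma$ is generated by a matrix $g$ with $g^{p-1}=1$. Such a matrix is diagonalizable over $\F_p$, contradicting irreducibility.
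\end{proof}

\section{Applications to Twisted {\it L}-values}
\subsection{Propagation of Non-vanishing}
To count characters we use the following case of Wirsing's theorem \cite{Wi}. Let $g\geq0$ be a multiplicative function which is supported on squarefree integers and bounded on the primes. If $\sum_{\ell\leq X}g(\ell)\log\ell\sim\alpha X$ with $\alpha>0$, then
\begin{equation}\label{eq:wirsing}
\sum_{n\leq X}g(n)\asymp\frac X{\log X}\prod_{\ell\leq X}\Bigl(1+\frac{g(\ell)}\ell\Bigr).
\end{equation}

\begin{theorem}\label{thm:prop}
Suppose that $L(E,\eta,1)\neq0$ and that $p$ is good for $\eta$. Let $q=p^m$ and put $\alpha=\sum_{j=1}^m\varphi(p^j)\delta_j>0$. Then for each integer $B\geq1$ and all large $X$,
\[
\#\{\chi\in\K_q(X):\gcd(\cond(\chi),B\cond(\eta))=1,\ L(E,\eta\chi,1)\neq0\}\gg_{E,\eta,q,B}\frac X{(\log X)^{1-\alpha}}.
\]
\end{theorem}
\begin{proof}
Put $D=\cond(\eta)$ and let $\PP$ be the set of orderly primes not dividing $B$. Let $H$ be the group of characters $\chi$ with $\chi^q=1$ whose conductor is a product of distinct primes from $\PP$, and let
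\[
A=\{\chi\in H:L(E,\eta\chi,1)\neq0\}.
\]

\emph{Finitely many translates of $A$ cover $H$.} By Proposition \ref{prop:symbols}(b) we have $S_D(\eta)\neq0$. With $c$ as in Proposition \ref{prop:symbols}(a), fix $r\geq1$ such that
\[
c+r/\varphi(q)>v(S_D(\eta)).
\]
Suppose that $\chi_1,\ldots,\chi_r\in H$ have no non-empty subproduct in $A$, and put $n=D\cdot\lcm_i\cond(\chi_i)$. For every $I$, the quotient $n/\cond(\eta\chi_I)$ is a product of distinct orderly primes, none of which divides $N\cond(\eta\chi_I)$. So parts (b) and (c) of Proposition \ref{prop:symbols} give
\[
S_n(\eta\chi_I)=0\quad\text{for }I\neq\emptyset,\qquad v(S_n(\eta))=v(S_D(\eta)).
\]
It follows that
\[
S_n(\eta)=\sum_I(-1)^{|I|}S_n(\eta\chi_I)=\sum_{a\in(\Z/n)^\times}\overline\eta(a)\,\lambda(a/n)\prod_{i=1}^r\bigl(1-\overline\chi_i(a)\bigr).
\]
By Lemma \ref{lem:small} the right-hand side has valuation at least $c+r/\varphi(q)$, contradicting the choice of $r$. Hence Lemma \ref{lem:cover} applies: there is a finite set $M\subset H$ such that $\chi M$ meets $A$ for every $\chi\in H$.

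\emph{Counting.} Let $Q$ be the product of the conductors of the elements of $M$. By Lemma \ref{lem:density} there is a prime $\ell_0\in\PP$ with $\ell_0\nmid Q$ and $\ell_0\equiv1\bmod q$. Fix a character $\chi_0$ of order $q$ and conductor $\ell_0$. For each $\chi\in H$ of conductor prime to $\ell_0Q$, choose $\psi\in M$ with $\chi\chi_0\psi\in A$. The three factors have pairwise coprime conductors. Thus the product has order exactly $q$ and conductor at most $\ell_0Q\cond(\chi)$, and it determines $\chi$ as its component away from $\ell_0Q$. It therefore suffices to show that $\gg X(\log X)^{\alpha-1}$ of these $\chi$ have conductor at most $X$.

The number $g(n)$ of such $\chi$ with conductor $n$ is multiplicative and supported on squarefree $n$. We have
\[
g(\ell)=\gcd(\ell-1,q)-1=\sum_{1\leq j\leq m,\ p^j\mid\ell-1}\varphi(p^j)\qquad\text{for }\ell\in\PP,\ \ell\nmid\ell_0Q,
\]
and $g(\ell)=0$ for the other primes. Lemma \ref{lem:density} and partial summation give $\sum_{\ell\leq X}g(\ell)\log\ell\sim\alpha X$ and $\sum_{\ell\leq X}g(\ell)/\ell=\alpha\log\log X+O(1)$. Now \eqref{eq:wirsing} completes the proof.
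\end{proof}

\subsection{Proofs of the Main Theorems}
For even $d$ we start from a theorem of Friedberg and Hoffstein \cite[Theorem B]{FH}. It states that if the twist of $E$ by a quadratic character $\xi$ has root number $+1$, then $E$ has infinitely many quadratic twists with non-zero central value by characters agreeing with $\xi$ at any prescribed finite set of places.

Let $w=\pm1$ be the root number of $E$, and let $\xi$ be the quadratic character modulo a prime $\ell\equiv w\bmod 8Nd$. Then $\xi(N)=1$ and $\xi(-1)=w$, so the twist by $\xi$ has root number $w\,\xi(-N)=+1$. Prescribing the places dividing $Nd$, we conclude that
\begin{equation}\label{eq:seed}
L(E,\eta,1)\neq0\quad\text{for some $\eta$ of order $2$ and conductor prime to $Nd$.}
\end{equation}
This character may be odd, which is harmless, since parity has played no role above.

\begin{proof}[Proof of Theorem \ref{thm:main}]
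Choose a character $\eta_0$ and a prime $p_1\mid d$ as follows.
\begin{itemize}
\item In case (i), take $\eta_0$ from \eqref{eq:seed} and let $p_1$ be odd.
\item In case (ii), take $\eta_0$ from \eqref{eq:seed} and let $p_1=2$.
\item In case (iii), take $\eta_0=1$ and let $p_1$ be the given prime $p$.
\end{itemize}
In all cases $L(E,\eta_0,1)\neq0$, the order of $\eta_0$ divides $d$, and its conductor is prime to $Nd$. Moreover $p_1$ is good for $\eta_0$, by Lemma \ref{lem:good}(a) in case (i) and by Lemma \ref{lem:good}(b) in the other two.

Write $d=q_1\cdots q_t$, where the $q_i>1$ are powers of distinct primes $p_i$, beginning with the chosen $p_1$. For $i=1,\ldots,t$ in turn, apply Theorem \ref{thm:prop} to $\eta_{i-1}$ with $q=q_i$ and $B=Nd$. By \eqref{eq:coprime} we obtain, for some $\alpha>0$, a set of $\gg X/(\log X)^{1-\alpha}$ characters $\eta_{i-1}\chi$ with non-zero central value, of order $\lcm(\ord\eta_0,q_1\cdots q_i)$, and of conductor at most $X$ and prime to $Nd$. Let $\eta_i$ be one of them. Its order is divisible by $p_1$, so if $i<t$ then $p_{i+1}$ is good for $\eta_i$ by Lemma \ref{lem:good}(a), and we may continue. The characters obtained for $i=t$ have order $d$, which proves \eqref{eq:main}.

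Now let $d=2^m$ in case (ii), so that $t=1$ and $\alpha=\sum_{j=1}^m2^{j-1}\delta_j$. Let $\Gamma\subset\mathrm{GL}_2(\F_2)$ be the image of $\overline\rho_{E,2}$. Here $u(\sigma)\neq0$ exactly when $\sigma$ maps to one of the two elements of order $3$ in $\Gamma$. For such $\sigma$, the element $\sigma^{4^j}$ has the same image in $\Gamma$ and acts trivially on $\mu_{2^j}$. As $\Q(E[2],\mu_{2^j})$ has degree at most $2^{j-1}|\Gamma|$, Chebotarev's theorem gives $\delta_j\geq2/(2^{j-1}|\Gamma|)$. Hence $\alpha\geq2m/|\Gamma|$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simult}]
Replace each of $N$, $L(E,\chi,1)$, $S_n(\chi)$, $u(\sigma)$ and $a_\ell-\chi(\ell)-\overline\chi(\ell)$ by its product over the $k$ curves. If $\lambda_j$ is the modular symbol of $E_j$, the new $S_n(\chi)$ equals
\[
\sum_{a\in(\Z/n)^\times}\overline\chi(a)W_n(a),\qquad W_n(a)=\sum_{\substack{b_1,\ldots,b_k\in(\Z/n)^\times\\ b_1\cdots b_k=a}}\ \prod_{j=1}^k\lambda_j(b_j/n).
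\]
By Proposition \ref{prop:symbols}(a), $v(W_n(a))$ is bounded below independently of $n$ and $a$. Parts (b) and (c) of that proposition hold for the products, with $\tau(\overline\chi)^k$ in (b), and so does the identity $u(\sigma^p)=u(\sigma)^p$. The proofs of Lemmas \ref{lem:density} and \ref{lem:good}(a) now apply with $\bigoplus_jE_j[p]$ in place of $E[p]$, and the proof of Theorem \ref{thm:prop} applies with $W_n(a)$ in place of $\lambda(a/n)$.

For $\eta=1$ and the prime $\ell$ of the hypothesis, $u(\mathrm{Frob}_\ell)$ is the reduction of
\[
\prod_{j=1}^k\bigl(a_\ell(E_j)-2\bigr)\equiv(-1)^k\prod_{j=1}^k\#E_j(\F_\ell)\not\equiv0\pmod p.
\]
So $p$ is good for the trivial character, and the induction in the preceding proof can be started from $\eta_0=1$ and $p_1=p$.
\end{proof}

\end{document}
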